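# Entrywise eigenvector expansions under the Davis–Kahan condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbe, Fan, Wang and Zhong showed that an eigenvector of a random symmetric matrix $A$ is entrywise close to $Au^*/\lambda^*$. Their theorem assumes incoherence and row concentration, and it depends on a condition number. We remove all three. Independent entries of finite variance and a noise-to-gap ratio below an absolute constant suffice, and the resulting second-order bound is sharp. The main tool is a dimension-free inequality for the rows of all powers of a random matrix. In the block model with logarithmic degree, the remainder improves from $1/(\sqrt n\log\log n)$ to its exact order $1/\sqrt{n\log n}$. The plain spectral method then achieves exact recovery whenever any method does, including in the critical window.

## 1. Setting and previous results

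Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. Row $m$ of a matrix $M$ is $M_m$, and $\|M\|_{2,\infty}=\max_m|M_m|$. The constants $c,C>0$ are absolute unless stated otherwise.

**Standing assumption.** $A=A^*+E$ is a real symmetric $n\times n$ matrix and $A^*$ is deterministic. The entries $(E_{ij})_{i\le j}$ are independent and centered, with finite variances $\sigma_{ij}^2$.

For a deterministic matrix $W$ with $n$ rows, put
$$
\sigma^2=\max_i\sum_j\sigma_{ij}^2,\qquad \rho=\|E\|+\sigma,\qquad 
\nu(W)^2=\max_i\sum_j(E_{ij}^2+\sigma_{ij}^2)|W_j|^2 .
$$
Then $\sigma^2\le\mathbb E\|E\|^2$ and $\nu(W)\le\rho\|W\|_{2,\infty}$.

Let $(\lambda_i,u_i)$ and $(\lambda_i^*,u_i^*)$ be the eigenpairs of $A$ and $A^*$, in decreasing order. Fix $J\subseteq[n]$, and collect the pairs indexed by $J$ in $(\Lambda,U)$ and $(\Lambda^*,U^*)$. Let $O=\operatorname{sgn}(U^TU^*)$ be the orthogonal polar factor of $U^TU^*$. Set
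$$
\underline\lambda=\min_{i\in J}|\lambda_i^*|>0,\qquad 
\Delta=\underline\lambda\wedge\min_{i\in J,\,j\notin J}|\lambda_i^*-\lambda_j^*|,\qquad \kappa=\|\Lambda^*\|/\Delta .
$$

**The theorem to be improved.** For consecutive $J$, Theorem 2.1 of [AFWZ] assumes:

- (A1) $\|A^*\|_{2,\infty}\le\gamma\Delta$.
- (A2) For each $m$, row $m$ is independent of the entries outside row and column $m$.
- (A3) $\mathbb P(\|E\|\le\gamma\Delta)\ge1-\delta_0$ and $32\kappa\max\{\gamma,\varphi(\gamma)\}\le1$.
- (A4) For fixed $m$ and $W\in\mathbb R^{n\times|J|}$, with probability at least $1-\delta_1/n$,
$$|E_mW|\le\Delta\|W\|_{2,\infty}\,\varphi\Big(\frac{\|W\|_F}{\sqrt n\|W\|_{2,\infty}}\Big).$$
Here $\varphi$ is continuous and nondecreasing, $\varphi(0)=0$, and $\varphi(x)/x$ is nonincreasing.

It concludes that, with probability at least $1-\delta_0-2\delta_1$,
$$
\|UO-AU^*\Lambda^{*-1}\|_{2,\infty}\lesssim
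\kappa(\kappa+\varphi(1))(\gamma+\varphi(\gamma))\|U^*\|_{2,\infty}
+\gamma\frac{\|A^*\|_{2,\infty}}{\Delta}.\tag{1}
$$
Its other two inequalities follow from (1), (A3) and (A4).

Assumption (A2) is equivalent to our independence assumption. Indeed, (A2) for $m=j\ne i$ makes $A_{ij}$ independent of the rest of row $i$. Each row therefore has independent entries, and one removes the rows in turn.

**Later work.** The strongest related results I know are the following.

- Lei [Lei] replaces $\kappa$ by an effective condition number at most $2|J|$. Row concentration is still assumed, and its parameters enter the gap condition. For graphs, the degree scale must be $\gtrsim\log n/\log\log n$.
- Tang and Cape [TC] give refined expansions for graphs of arbitrary expected rank. They need a gap $\gtrsim\log n$. Their remainder bound is of lower order only when the gap is $\gg\log n$.
- Bhardwaj and Vu [BV] and Tran and Vu [TV] prove entrywise bounds without a condition number. They treat low-rank signals, with noise that is bounded or has controlled higher moments.
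- Liu, Wang and Wang [LWW] treat heterogeneous sub-Gaussian noise and small gaps. For rank $r$, their row-adaptive bounds need $\underline\lambda\gtrsim\sigma\sqrt{r\log n}$. Their bound for weaker signals has an additive term that, for sparse graphs, is at least of order $\log n/\underline\lambda$, with no factor $n^{-1/2}$.

For the two-block model with logarithmic degree, [AFWZ] bounds the remainder by $C/(\sqrt n\log\log n)$. I know of no better bound at this density.

## 2. New results

Define
$$
W^*=\sum_{j=1}^n\min\{1,|\lambda_j^*|/\underline\lambda\}\,u_j^*u_j^{*T},\qquad w=\|W^*\|_{2,\infty}.
$$
Always $w\le\|A^*\|_{2,\infty}/\underline\lambda$. Also $w\le\eta$, where $\eta$ is the largest row norm of an orthonormal basis of the range of $A^*$. If $A^*=U^*\Lambda^*U^{*T}$, then $w=\|U^*\|_{2,\infty}$.

Throughout, $0<\delta\le1/e$ and $L=\sqrt{\log(n/\delta)}$.

**Theorem 1.** Suppose $\Delta>0$, $\gamma\le c$, $\sigma\le\gamma\Delta$ and $\mathbb P(\|E\|\le\gamma\Delta)\ge1-\delta_0$. With probability at least $1-\delta_0-2\delta$,
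$$
\|UO-AU^*\Lambda^{*-1}\|_{2,\infty}\le C\gamma(1+\gamma L)\,w,\tag{2}
$$
$$
\|UO-U^*\|_{2,\infty}\le C\gamma L\|U^*\|_{2,\infty}+C\gamma(1+\gamma L)\,w.\tag{3}
$$
If $A^*=U^*\Lambda^*U^{*T}$, then on the same event
$$
\big\|UO-U^*-(I-U^*U^{*T})EU^*\Lambda^{*-1}\big\|_{2,\infty}\le C\gamma^2L\,\|U^*\|_{2,\infty}.\tag{4}
$$

The improvements over (1) are these.

1. Assumptions (A1) and (A4) are gone, as are $\kappa$ and $\varphi$. No factor of the rank appears.
2. If $\gamma L\lesssim1$, as in all three applications of [AFWZ], then (2) says that **the first term of (1) can be deleted**.
3. The gap need only exceed the noise by a constant factor, however sparse or heavy-tailed the noise is.

To illustrate the last point, entries bounded by $1$ satisfy
$$\mathbb P(\|E\|\ge C\sigma+x)\le ne^{-cx^2}\tag{5}$$
by [BvH, Corollary 3.12 and Remark 3.13]. For a graph of maximal expected degree $d$, Theorem 1 thus needs only $\Delta\ge C\sqrt{d+\log n}$. This allows degrees of order $\sqrt{\log n}$.

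*Scope.* We add the variance condition $\sigma\le\gamma\Delta$, and we do not optimize $c$. When $\gamma L\gg1$, the extra information in (A4) can make (1) smaller than (2). Without such information, the order $\gamma^2L$ cannot be improved (Proposition 7).

Theorem 1 comes from a row-by-row statement that needs no gap between $J$ and its complement.

**Theorem 2.** Fix $m$ and $t\ge1$, and let $\varepsilon=\|UO-U^*\|+\rho/\underline\lambda$. With probability at least $1-e^{-t}$, if $\rho\le c\underline\lambda$ then
$$
|(UO-AU^*\Lambda^{*-1})_m|\le C\varepsilon\big(|W_m^*|+\sqrt t\,\nu(W^*)/\underline\lambda\big).
$$

Any spectral-norm bound on the eigenspace error therefore gives an entrywise bound, in the spirit of [BV]. The new ingredient is the next inequality.

**Theorem 3.** There is an absolute constant $C_0\ge1$ with the following property. Fix $m$, $t\ge1$ and a matrix $W$ with $n$ rows. With probability at least $1-e^{-t}$, simultaneously for all $k\ge1$,
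$$
|(E^kW)_m-(E^k)_{mm}W_m|\le C_0^k\sqrt t\,\rho^{k-1}\nu(W).
$$

In particular, with probability at least $1-\delta$,
$$
\|E^kW\|_{2,\infty}\le2L(C_0\rho)^k\|W\|_{2,\infty}\qquad\text{for all }k\ge1.\tag{6}
$$
The power bounds of [EKYY, EBW] lose a factor $(\log n)^{\xi k}$, and those of [TV] assume control of higher moments. In (6), one factor $\sqrt{\log n}$ covers all powers, and $\rho$ contains the realized norm $\|E\|$.

**The block model.** Let $z\in\{\pm1\}^n$ be balanced. Let $(A_{ij})_{i\le j}$ be independent Bernoulli variables, with mean $a\log n/n$ if $z_i=z_j$ and $b\log n/n$ otherwise. The pair $(a,b)$ may vary with $n$ in a fixed compact subset of $\{a>b>0\}$. In this model constants may depend on that subset. Put $\mathcal I=(\sqrt a-\sqrt b)^2/2$, take $u_2^*=z/\sqrt n$, and choose the sign of $u_2$ so that $z^Tu_2\ge0$.

**Theorem 4.** (i) With probability tending to one,
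$$
\frac{c}{\sqrt{n\log n}}\le\|u_2-Au_2^*/\lambda_2^*\|_\infty\le\frac{C}{\sqrt{n\log n}}.
$$
(ii) The expected number of vertices $m$ with $z_m(u_2)_m\le0$ is at most $Cn^{1-\mathcal I}/\sqrt{\log n}$.

Mossel, Neeman and Sly [MNS] proved that, in this regime, exact recovery is possible if and only if
$$(\mathcal I-1)\log n+\tfrac12\log\log n\to\infty.$$
By (ii), the signs of $u_2$ succeed under exactly this condition. This includes the boundary $\sqrt a-\sqrt b=\sqrt2$, which [AFWZ, Corollary 1.1] excludes. The rate in (ii) was known for procedures with likelihood refinement [ZL, Zh]. Here there is no refinement or trimming.

## 3. Proof of Theorem 3

We split $(E^kW)_m$ into a part controlled deterministically and a sum $\sum E_{ij}Y_{ij}$ in which $Y_{ij}$ does not involve $E_{ij}$. We then decouple that sum.

The argument uses three classical ideas: Feenberg's self-avoiding path expansion of a resolvent, decoupling by random partitions as in Bourgain and Tzafriri, and Efron's symmetry argument for self-normalized sums.

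### 3.1 A deterministic decomposition

Fix $m$ and $W$. Let $X$ be a complex symmetric matrix, with the $X_{ij}$, $i\le j$, regarded as variables. Let $\tau$ be a symmetric nonnegative matrix. Call $(X,\tau)$ *$(b,\nu)$-admissible* if, for all $i,j$,
$$
\|X\|\le b,\qquad |X_{ij}|^2\le\tau_{ij},\qquad \sum_l\tau_{il}\le b^2,\qquad \sum_l\tau_{il}|W_l|^2\le\nu^2 .
$$
For an array of vectors $Y=(Y_{ij})_{i\ne j}$, indexed by ordered pairs, write $\|Y\|_\tau^2=\sum_{i\ne j}\tau_{ij}|Y_{ij}|^2$.

**Lemma 5.** For each $k\ge1$ there are real vector-valued polynomials $R$ and $Y_{ij}$ such that
$$
(X^kW)_m=(X^k)_{mm}W_m+R(X)+\sum_{i\ne j}X_{ij}Y_{ij}(X).\tag{7}
$$
Each $Y_{ij}$ is homogeneous of degree $k-1$ and does not involve $X_{ij}$. For every $(b,\nu)$-admissible pair,
$$
|R(X)|+\|Y(X)\|_\tau\le C(16b)^{k-1}\nu.\tag{8}
$$

*Proof.* **Step 1: an identity for the resolvent.** Take $X$ near $0$. For $B\subseteq[n]$, let $X^B$ be $X$ with the rows and columns in $B$ set to zero. Let $G^B=(I-X^B)^{-1}$, and let $g^B$ be its row $m$. We omit $B$ when it is empty.

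For $v\notin B$, the entry $g_v^B$ is the sum of the weights of the walks from $m$ to $v$ that avoid $B$. Cutting each walk at its first visit to $v$ gives
$$
g_v^B=\Big(\mathbf 1_{m=v}+\sum_{i\notin B\cup\{v\}}g_i^{B\cup\{v\}}X_{iv}\Big)G_{vv}^B.\tag{9}
$$

A *path* $P=(v_0,\dots,v_\ell)$ is a sequence of distinct vertices. Let $\mathcal P_\ell$ be the set of paths with $\ell$ edges, and $\mathcal P_\ell(j)$ the set of those with $v_0=j$. We use the following notation:

- $X_P$ and $\tau_P$ are the products of entries along the edges of $P$, and $W_P=W_{v_\ell}$.
- $P'$ is $P$ with $v_0$ removed, and $iP$ is $P$ with $i$ prepended.
- $D_\emptyset=1$, $D_P=G^{P'}_{v_0v_0}D_{P'}$ and $\Phi_P=g_{v_0}^{P'}D_{P'}$.

Multiplying (9), with $B=P'$ and $v=v_0$, by $D_{P'}$ gives
$$
\Phi_P=\mathbf 1_{m=v_0}D_P+\sum_{i\notin P}X_{iv_0}\Phi_{iP},\qquad \Phi_{iP}=g_i^PD_P.\tag{10}
$$

Let $Z_e$ be the operator that sets the variable $X_e$ to zero. Put $\nabla_P=\prod_e(1-Z_e)$, where $e$ runs over the edges of $P$. Define
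$$
T_\ell=\sum_{P\in\mathcal P_\ell}X_P(\nabla_P\Phi_P)W_P .
$$
Then $T_0=(GW)_m$ and $T_n=0$.

Insert (10) into $T_\ell$. For $i\notin P$, the operator $\nabla_P$ commutes with multiplication by $X_{iv_0}$, and
$$\nabla_P=Z_{iv_0}\nabla_P+\nabla_{iP}.$$
Moreover, $g^P$ involves no variable incident to $P$. Hence
$$T_\ell-T_{\ell+1}=\mathcal R^\ell+\sum_{i\ne j}X_{ij}\mathcal Y_{ij}^\ell,$$
where
$$
\mathcal R^\ell=\sum_{P\in\mathcal P_\ell(m)}X_P(\nabla_PD_P)W_P,\qquad
\mathcal Y^\ell_{ij}=\sum_{\substack{P\in\mathcal P_\ell(j)\\ i\notin P}}g_i^PX_P(Z_{ij}\nabla_PD_P)W_P .
$$
Note that $\mathcal Y_{ij}^\ell$ does not involve $X_{ij}$, and that $\mathcal R^0=G_{mm}W_m$. Put $\mathcal R=\sum_{\ell\ge1}\mathcal R^\ell$ and $\mathcal Y=\sum_{\ell\ge0}\mathcal Y^\ell$. Summing over $\ell$,
$$
(GW)_m=G_{mm}W_m+\mathcal R+\sum_{i\ne j}X_{ij}\mathcal Y_{ij}.
$$
Let $R$ be the degree-$k$ part of $\mathcal R$, and $Y$ the degree-$(k-1)$ part of $\mathcal Y$. This proves (7).

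**Step 2: each path edge contributes a square.** Assume for now that $b=1/16$. Replace the $\ell$ entries along $P$ by arbitrary complex numbers of modulus at most $1/8$. Since a path has maximal degree at most two, this changes $X$ by at most $2(1/8+b)=3/8$ in norm. Setting one further entry to zero costs at most $b$.

Every matrix so obtained has norm at most $1/2$. On this polydisc, therefore, $|D_P|\le2^{\ell+1}$ and $|\nabla_PD_P|\le2^{2\ell+1}$.

The function $\nabla_PD_P$ vanishes whenever a path variable vanishes, so $\nabla_PD_P/X_P$ is holomorphic. The maximum principle bounds this quotient by $2^{2\ell+1}8^\ell$. The same holds after applying $Z_{ij}$. Since $|X_P|^2\le\tau_P$,
$$
|X_P\nabla_PD_P|,\ \ |X_PZ_{ij}\nabla_PD_P|\ \le\ 2\cdot32^\ell\,\tau_P.\tag{11}
$$

**Step 3: summing over paths.** For $\ell\ge1$, admissibility gives
$$
\sum_{P\in\mathcal P_\ell(j)}\tau_P\le b^{2\ell},\qquad
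\sum_{P\in\mathcal P_\ell(j)}\tau_P|W_P|^2\le b^{2\ell-2}\nu^2.\tag{12}
$$
As $32b^2=1/8$, (11), (12) and Cauchy–Schwarz give $|\mathcal R^\ell|\le C8^{-\ell}\nu$.

For $i\notin B$, the Schur complement formula reads
$$g_i^B=g_i-g_B(G_{BB})^{-1}G_{Bi},$$
where subscripts denote restriction. (If $m\in B$, both sides vanish.) Since $\|G-I\|\le1/15$, we have $|g|\le\|G\|\le2$ and
$$
|g_i^B|\le|g_i|+2|g_B|\,|G_{Bi}|\le|g_i|+|g_B|.\tag{13}
$$

For $\ell=0$, (11) and (13) give $|\mathcal Y_{ij}^0|\le2(|g_i|+2|g_j||G_{ji}|)|W_j|$. We use $\sum_j\tau_{ij}|W_j|^2\le\nu^2$ for the first term, and $\tau_{ij}|W_j|^2\le\nu^2$ for the second:
$$
\|\mathcal Y^0\|_\tau^2\le C\nu^2\Big(\sum_i|g_i|^2+\sum_j|g_j|^2\sum_i|G_{ji}|^2\Big)\le C\nu^2.
$$

For $\ell\ge1$, (11)–(13) and Cauchy–Schwarz give
$$
|\mathcal Y_{ij}^\ell|^2\le C\,32^{2\ell}b^{2\ell-2}\nu^2
\sum_{\substack{P\in\mathcal P_\ell(j)\\ i\notin P}}\tau_P\sum_{v\in iP}|g_v|^2 .
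$$
Multiply by $\tau_{ij}$ and sum over $i,j$. The resulting path sum is
$$
\sum_{Q\in\mathcal P_{\ell+1}}\tau_Q\sum_{v\in Q}|g_v|^2\le(\ell+2)b^{2\ell+2}|g|^2.
$$
To see this, fix $v$ and its position in $Q$. Then sum over the other vertices, starting from the two ends and using the symmetry of $\tau$.

Thus $\|\mathcal Y^\ell\|_\tau\le C\sqrt{\ell+2}\,8^{-\ell}\nu$. Summing over $\ell$ gives $|\mathcal R|+\|\mathcal Y\|_\tau\le C\nu$ when $b=1/16$.

**Step 4: homogeneous parts.** Let $b>0$ be arbitrary and $|\zeta|\le s:=1/(16b)$. The pair $(\zeta X,s^2\tau)$ is $(1/16,s\nu)$-admissible. Step 3 gives
$$|\mathcal R(\zeta X)|\le Cs\nu,\qquad \|\mathcal Y(\zeta X)\|_\tau\le C\nu.$$
Cauchy's formula for the coefficients of $\zeta^k$ and $\zeta^{k-1}$ gives (8). The case $b=0$ is trivial. ∎

### 3.2 A self-normalized inequality

**Lemma 6.** Let $\xi_i$ be finitely many independent, centered, square-integrable random vectors. Put $V=\sum_i(|\xi_i|^2+\mathbb E|\xi_i|^2)$. With the convention $0/0=0$, for all $t\ge1$,
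$$\Big\|\,\Big|\sum_i\xi_i\Big|\Big/\sqrt V\,\Big\|_{L^t}\le C\sqrt t.$$

*Proof.* Let $s^2=\sum\mathbb E|\xi_i|^2$, and let $(\xi_i')$ be an independent copy. By Markov's inequality, with probability at least $1/2$ both $|\sum\xi_i'|\le2s$ and $\sum|\xi_i'|^2\le4s^2$. If also $|\sum\xi_i|>(2+x)\sqrt V$, then
$$
\Big|\sum(\xi_i-\xi_i')\Big|>x\sqrt V\ge x\Big(\tfrac18\sum|\xi_i-\xi_i'|^2\Big)^{1/2}.
$$
The differences are independent and symmetric, so we may multiply them by independent random signs $\epsilon_i$. Hoeffding's inequality in Hilbert space [Pin] states that
$$\mathbb P\Big(\Big|\sum\epsilon_ia_i\Big|>y\Big(\sum|a_i|^2\Big)^{1/2}\Big)\le2e^{-y^2/2}.$$
Hence $\mathbb P(|\sum\xi_i|>(2+x)\sqrt V)\le4e^{-x^2/16}$. Integrating this tail proves the lemma. ∎

### 3.3 Decoupling

Fix $k$, take $Y$ from Lemma 5, and let $F(X)=\sum_{i\ne j}X_{ij}Y_{ij}(X)$.

Let $\chi$ be a coloring of the vertices by red, blue and white. Let $X^\chi$ be $X$ with all red–blue entries set to zero. The removed matrix has the same norm as the red–blue block of $X$, so $\|X^\chi\|\le2\|X\|$ for every coloring. Put
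$$
F_\chi(X)=\sum_{i\text{ red},\ j\text{ blue}}X_{ij}Y_{ij}(X^\chi).
$$

Color the vertices independently with probabilities $\theta,\theta,1-2\theta$, and set $q(\theta)=\theta^{-2}\mathbb E_\theta F_\chi(X)$.

Consider a monomial of $Y_{ij}$. It involves at most $2k-2$ vertices besides $i$ and $j$. Given that $i$ is red and $j$ is blue, the probability that it contains no red–blue variable is a polynomial in $\theta$ of degree at most $2k-2$. This polynomial equals $1$ at $\theta=0$, because the monomial does not contain $X_{ij}$.

So $q$ is a polynomial of degree less than $2k$, with $q(0)=F(X)$. Its finite difference of order $2k$ vanishes, which gives
$$
F(X)=\sum_{l=1}^{2k}(-1)^{l-1}\binom{2k}{l}q\Big(\frac l{4k}\Big)=\sum_\chi c_\chi F_\chi(X).
$$
The coefficients $c_\chi$ do not depend on $X$, and $\sum_\chi|c_\chi|\le4^k(4k)^2\le64^k$.

Now take $X=E$ and $\tau_{ij}=E_{ij}^2+\sigma_{ij}^2$. Fix $\chi$. Given $E^\chi$, the terms of $F_\chi(E)$ are independent and centered. Their normalizer in Lemma 6 is
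$$
V_\chi=\sum_{i\text{ red},\ j\text{ blue}}\tau_{ij}|Y_{ij}(E^\chi)|^2 .
$$
The pair $(E^\chi,\tau)$ is always $(2\rho,\nu(W))$-admissible. By (8), $\sqrt{V_\chi}\le C(32\rho)^{k-1}\nu(W)$. Consequently
$$
|F(E)|\le C(32\rho)^{k-1}\nu(W)\,\Xi_k,\qquad 
\Xi_k=\sum_\chi|c_\chi|\frac{|F_\chi(E)|}{\sqrt{V_\chi}}.
$$

Lemma 6, applied conditionally, and Minkowski's inequality give $\|\Xi_k\|_{L^t}\le C64^k\sqrt t$. By Markov's inequality,
$$\mathbb P\big(\Xi_k>e2^k\|\Xi_k\|_{L^t}\big)\le e^{-t}2^{-k}.$$
Take a union bound over $k$. Finally, (8) gives $|R(E)|\le C(16\rho)^{k-1}\nu(W)$. Theorem 3 now follows from (7). ∎

## 4. Eigenspaces

Expanding eigenvectors in a Neumann series is a standard device; see [EBW, CTP].

### Proof of Theorem 2

Put
$$\beta=\rho/\underline\lambda,\qquad \omega=\beta|W_m^*|+\sqrt t\,\nu(W^*)/\underline\lambda.$$
By Theorem 3, with probability at least $1-e^{-t}$,
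$$
\underline\lambda^{-k}|(E^kW^*)_m|\le C_0^k\beta^{k-1}\omega\qquad(k\ge1).\tag{14}
$$
Assume (14) and $\beta\le1/(4C_0)$. The rest of the proof is deterministic.

Let $\tilde U=UO$ and $\Theta=O^T\Lambda O$, so that $A\tilde U=\tilde U\Theta$. Weyl's inequality gives $\|\Theta^{-1}\|\le2/\underline\lambda$. Define
$$N=A^*\tilde U\Theta^{-1}=\tilde U-E\tilde U\Theta^{-1}.$$
Then $\|N-U^*\|\le2\varepsilon$. Iterating $\tilde U=N+E\tilde U\Theta^{-1}$ gives
$$
\tilde U=\sum_{k\ge0}E^kN\Theta^{-k}.\tag{15}
$$

*Factoring $N$ through $W^*$.* Let $\Pi$ be the spectral projection of $A^*$ onto $\{|x|\ge\underline\lambda\}$, and let $Q=\operatorname{sign}(A^*)(I-\Pi)$. Then
$$W^*\Pi=\Pi,\qquad \Pi U^*=U^*,\qquad QU^*=0,\qquad (I-\Pi)A^*=\underline\lambda W^*Q.$$
Splitting $N-U^*$ by $\Pi$ and $I-\Pi$, we get $N-U^*=W^*M$, where
$$
M=\Pi(N-U^*)+\underline\lambda Q(\tilde U-U^*)\Theta^{-1},\qquad \|M\|\le4\varepsilon .
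$$
Thus $N=W^*(U^*+M)$. Since $\varepsilon\le3$, we also have $\|U^*+M\|\le C$.

*Comparing the inverses.* Let $H=U^{*T}\tilde U$, so that $\|H-I\|\le\varepsilon$. The identity $\Lambda^*H=H\Theta-U^{*T}E\tilde U$ gives
$$
H\Theta^{-1}-\Lambda^{*-1}H=-\Lambda^{*-1}U^{*T}E\tilde U\Theta^{-1}.
$$
Hence $\|\Theta^{-1}-\Lambda^{*-1}\|\le C\varepsilon/\underline\lambda$.

*Conclusion.* Since $AU^*\Lambda^{*-1}=U^*+EU^*\Lambda^{*-1}$, (15) gives
$$
\tilde U-AU^*\Lambda^{*-1}=(N-U^*)+\mathcal E,\tag{16}
$$
where
$$
\mathcal E=EW^*\big[M\Theta^{-1}+U^*(\Theta^{-1}-\Lambda^{*-1})\big]+\sum_{k\ge2}E^kW^*(U^*+M)\Theta^{-k}.
$$
By (14),
$$
|\mathcal E_m|\le C\varepsilon\omega+C\omega\sum_{k\ge2}(2C_0)^k\beta^{k-1}\le C\varepsilon\omega.\tag{17}
$$
Together with $|(N-U^*)_m|\le4\varepsilon|W_m^*|$, this proves the theorem. ∎

### Proof of Theorem 1

Take $t=L^2$. With probability at least $1-\delta_0-\delta$, we have $\rho\le2\gamma\Delta$ and (14) holds for every $m$.

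We use the Davis–Kahan theorem for arbitrary spectral sets [Bh, Theorem VII.3.2]. It states that spectral projections of $A$ and $A^*$ onto sets at distance $h$ have a product of norm at most $\pi\|E\|/(2h)$. With Weyl's inequality, this gives
$$s:=\|(I-U^*U^{*T})U\|\le C\gamma.$$
By the choice of $O$, the matrix $H$ is symmetric and its eigenvalues are the cosines of the principal angles. So $\|H-I\|\le s^2$ and $\varepsilon\le s+s^2+\beta\le C\gamma$.

Since $\nu(W^*)\le\rho w$, Theorem 2 gives (2). Adding (6), with $k=1$ and $W=U^*$, gives (3). This costs a further $\delta$ in probability.

Now suppose $A^*=U^*\Lambda^*U^{*T}$. Then $N=U^*U^{*T}N$, so
$$
N-U^*+U^*U^{*T}EU^*\Lambda^{*-1}
=U^*\Big[(H-I)-U^{*T}E\big(\tilde U\Theta^{-1}-U^*\Lambda^{*-1}\big)\Big].
$$
The bracket has norm at most $C\gamma^2$. Also $\omega\le C\gamma L\|U^*\|_{2,\infty}$. Now (16) and (17) give (4). ∎

### Sharpness

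Let $v=\mathbf 1/\sqrt n$. The condition $\gamma\le c$ cannot be dropped. Take $A^*=vv^T$ and $E=\pm2e_1e_1^T$ with a fair sign, so that $\gamma=2$. With probability $1/2$ the top eigenvector is $e_1+o(1)$. The left side of (2) is then $1-o(1)$, while the right side is $O(L/\sqrt n)$.

**Proposition 7.** Let $A^*=\lambda vv^T$, where $\lambda=\lambda(n)\ge C$, and let $J=\{1\}$. Let $E$ be a GOE matrix with off-diagonal variance $1/n$, so that Theorem 1 applies with $\gamma=3/\lambda$. With probability tending to one, the left sides of (2) and (4) are at least $c\gamma^2\sqrt{\log n}\,\|v\|_\infty$.

*Proof.* By (15), $\tilde U=\alpha\sum_k\lambda_1^{-k}E^kv$, where $\alpha=1+O(1/\lambda)$ and $\lambda_1=\lambda+O(1)$.

For $j=0,\dots,4$, the numbers $v^TE^jv$ converge in probability to the semicircle moments $1,0,1,0,2$. So the distance from $E^2v$ to $\operatorname{span}\{v,Ev\}$ tends to $1$. The terms with $k\ge3$ sum to $O(\lambda^{-3})$ in norm. Hence
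$$y=(I-vv^T)(\tilde U-Av/\lambda)$$
satisfies $|y|\ge\lambda^{-2}/2$ with probability tending to one.

By orthogonal invariance, $y/|y|$ is uniform on the unit sphere of $v^\perp$. It has the law of a standard Gaussian vector that is centered by its mean and then normalized. Therefore
$$\max_iy_i-\min_iy_i\ge c\lambda^{-2}\sqrt{(\log n)/n}$$
with probability tending to one. The vectors in (2) and (4) differ from $y$ by multiples of $v$, which leave this difference unchanged. ∎

## 5. Proof of Theorem 4

Let $d=\log n$, $v_1=\mathbf 1/\sqrt n$ and $v_2=z/\sqrt n$. The nonzero eigenvalues of $A^*$ are $\lambda_1^*=(a+b)d/2$ and $\lambda_2^*=(a-b)d/2$. We may assume that $n$ is large.

**A second-order expansion.** Fix a constant $K>\sup\mathcal I+1$. There is an event $\mathcal G$ of probability $1-O(n^{-K})$ on which the following hold:

- $\rho\le C\sqrt d$, by (5).
- All degrees are at most $Cd$, and $|v_i^TEv_2|\le1$ for $i=1,2$, by Bernstein's inequality.
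- $\|E^kz\|_\infty+\|E^k\mathbf 1\|_\infty\le C^kd^{(k+1)/2}$ for all $k\ge1$, by (6).

On $\mathcal G$, Davis–Kahan gives $|u_2-v_2|\le Cd^{-1/2}$. Hence $v_2^Tu_2=1+O(1/d)$ and
$$(\lambda_2-\lambda_i^*)v_i^Tu_2=v_i^TEv_2+v_i^TE(u_2-v_2)=O(1).$$
It follows that $\lambda_2=\lambda_2^*+O(1)$ and $v_1^Tu_2=O(1/d)$. Thus
$$\sqrt nA^*u_2/\lambda_2=(1+O(1/d))z+O(1/d)\mathbf 1,$$
with scalar coefficients. Insert this in (15). The term of order $k\ge1$ is $O(C^kd^{(1-k)/2})$ in $\ell_\infty$. Therefore, on $\mathcal G$,
$$
\Big\|\sqrt n\,u_2-\frac{Az}{\lambda_2^*}-\frac{E^2z}{(\lambda_2^*)^2}\Big\|_\infty\le\frac Cd.\tag{18}
$$
Since $\|E^2z\|_\infty\le Cd^{3/2}$, the upper bound in (i) follows.

**The lower bound in (i).** By (18), it suffices to show that $\|E^2z\|_\infty\ge cd^{3/2}$ with probability tending to one.

Fix a set $B$ of $\lfloor n^{1/4}\rfloor$ vertices. Reveal their neighborhoods $\Gamma_m$, and then all edges inside $T=B\cup\bigcup_{m\in B}\Gamma_m$. With probability tending to one:

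- All $\Gamma_m$ have size at most $Cd$, and at least half have size at least $cd$. The second claim follows from Chebyshev's and Markov's inequalities.
- The $\Gamma_m$ are disjoint from one another and from $B$. The expected number of violations is $O(|B|^2d^2/n)$.
- $T\setminus B$ spans no edge, because $|T|^2d/n\to0$.

On $\mathcal G$ we have $\|A^*Ez\|_\infty\le Cd$. So, on all these events and for $m\in B$,
$$
(E^2z)_m=\sum_{j\in\Gamma_m}(Ez)_j+O(d)=\xi_m+O(d),\qquad 
\xi_m=\sum_{j\in\Gamma_m}\sum_{l\notin T}E_{jl}z_l.
$$

Given the revealed edges, the $\xi_m$ are independent. Each is a sum of independent centered terms bounded by $1$. For at least half of them, the standard deviation $s_m$ is of order $d$.

Kolmogorov's lower exponential bound [St, Theorem 5.2.2] gives $\mathbb P(\xi_m\ge xs_m)\ge e^{-x^2}$ for such sums, provided $x$ is sufficiently large and $x/s_m$ is sufficiently small. Take $x=\sqrt{d/8}$, so that $e^{-x^2}=n^{-1/8}$. The probability that no $\xi_m$ reaches $cd^{3/2}$ is then at most $(1-n^{-1/8})^{|B|/2}$, which tends to zero.

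**Proof of (ii).** Fix $m$, and put
$$S=z_m(Az)_m,\qquad \zeta=\sum_{j,l\ne m}E_{mj}E_{jl}z_l.$$
On $\mathcal G$, the terms of $(E^2z)_m$ with $j=m$ or $l=m$ sum to $O(d)$. By (18), there is a constant $C_1$ such that
$$
\mathcal G\cap\{z_m(u_2)_m\le0\}\subseteq\{\deg m\le Cd,\ \ S\le C_1(1+|\zeta|/d)\}.
$$

Let $\theta=\frac12\log(a/b)$. Condition on row $m$, and assume $\deg m\le Cd$. Then $\zeta$ is a sum of independent centered terms bounded by $2$. Its variance is at most $Cd\sum_jE_{mj}^2\le Cd^2$. Thus
$$\mathbb E[e^{x\zeta/d}\mid A_m]\le e^{Cx^2}\qquad\text{for }|x|\le d/2.$$
Taking $x=\pm2\theta C_1$ gives, for every integer $j$,
$$
\mathbb P\big(C_1(1+|\zeta|/d)\ge j\mid A_m\big)\le\min\{1,Ce^{-2\theta j}\}.
$$

The variable $S$ depends only on row $m$. It is the difference of independent binomials $\mathrm{Bin}(n/2,ad/n)$ and $\mathrm{Bin}(n/2,bd/n)$. Hence
$$\mathbb Ee^{-\theta S}\le\exp\Big(\tfrac d2\big[a(e^{-\theta}-1)+b(e^{\theta}-1)\big]\Big)=n^{-\mathcal I}.$$
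Under the law tilted by $e^{-\theta S}$, it is again a difference of independent binomials, each with variance of order $d$. Its atoms under that law are at most $C/\sqrt d$. Undoing the tilt,
$$\mathbb P(S=j)\le Cn^{-\mathcal I}e^{\theta j}/\sqrt d.$$

Combining these bounds,
$$
\mathbb P(z_m(u_2)_m\le0)\le Cn^{-K}+\frac{Cn^{-\mathcal I}}{\sqrt d}\sum_{j\in\mathbb Z}e^{\theta j}\min\{1,Ce^{-2\theta j}\}\le\frac{Cn^{-\mathcal I}}{\sqrt d}.
$$
Summing over $m$ finishes the proof. ∎

## 6. Entrywise matrix estimation

The same method needs no assumption on the eigenvalues of $A^*$ when the target is the matrix itself. Recall $\eta$ from Section 2. For $h>0$, let $\hat A_h=\sum_{|\lambda_i|\ge h}\lambda_iu_iu_i^T$.

**Corollary 8.** With probability at least $1-\delta$, for all $h\ge2C_0\rho$,
$$
\max_{i,j}|(\hat A_h-A^*)_{ij}|\le C\eta^2\big(h+\rho^2L^2/h\big).
$$

*Proof.* Let $P$ be the orthogonal projection onto the range of $A^*$, so that $\|P\|_{2,\infty}=\eta$. Assume (6) for $W=P$.

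Let $(\Lambda,U)$ collect the retained eigenpairs, and put $N=A^*U\Lambda^{-1}=U-EU\Lambda^{-1}$. Then $N=PN$ and $\|N\|\le2$. As in (15),
$$
\hat A_h=\sum_{k,l\ge0}E^kN\Lambda^{1-k-l}N^TE^l.
$$
By (6), the terms with $k+l\ge1$ contribute at most $C\eta^2(\rho L+\rho^2L^2/h)$ to each entry.

The remaining error $D=N\Lambda N^T-A^*$ satisfies $D=PDP$ and
$$\|D\|\le\|\hat A_h-A^*\|+3\|E\|\le h+4\|E\|.$$
Its entries are therefore at most $C\eta^2h$. Finally, $\rho L\le h+\rho^2L^2/h$. ∎

For example, observe each entry of an $n_1\times n_2$ matrix $M^*$ with probability $p\ge6\log n/n$, where $n=n_1+n_2$, and add $N(0,s^2)$ noise. Let $A$ be the symmetric dilation of the observed matrix divided by $p$. The norm estimate in the appendix of [AFWZ] gives, with probability $1-O(1/n)$,
$$\rho\le\bar\rho:=C(\|M^*\|_{\max}+s)\sqrt{n/p}.$$
Thresholding at $h=2C_0\bar\rho\sqrt{\log n}$ then has entrywise error at most
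$$
C\eta^2(\|M^*\|_{\max}+s)\sqrt{n\log n/p}.
$$
This is the bound of [AFWZ, Theorem 3.4] without its factor $\kappa^4$, and without any lower bound on the singular values. Exact recovery free of such spectral assumptions was obtained earlier in [TV] by a different method.
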